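\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsfonts,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\mS{\mathbb{S}}
\def\mT{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\gn{\mathfrak{n}}
\def\gp{\mathfrak{p}}
\def\gq{\mathfrak{q}}
\def\GL{{\rm GL}}
\def\Aut{{\rm Aut}}
\def\Inn{{\rm Inn}}
\def\Out{{\rm Out}}
\def\K{{\rm K}}
\def\NK{{\rm NK}}
\def\ra{\rightarrow}
\def\ve{\varepsilon}

\begin{document}

\title{The group of automorphisms of the algebra $\mS_n$ of one-sided inverses over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mS_n(A)$ be the algebra of one-sided inverses of a polynomial algebra in $n$ variables over a ring $A$. Bavula described its automorphism group when $A$ is a field. We find generators for this group for all $n$ and all rings $A$, commutative or not. If no nonzero direct factor of $A$ has the form $\mS_1(C)$, then
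$$\Out(\mS_n(A))\simeq \Out(A)\ltimes S_n(Z)\ltimes D(Z)^n,$$
where $Z$ is the centre of $A$, $S_n(Z)$ is the group of locally constant permutations, and $D(Z)$ is a group of Laurent polynomials under substitution. For every $A$, the main congruence subgroup of $\mS_n(A)^*$ is an iterated semi-direct product of $n$ groups $\GL_\infty$. For a field $K$ and $n=2$, the automorphism group is thus
$$S_2\ltimes \mT^2\ltimes \GL_\infty(K[x^{\pm1}])\ltimes \GL_\infty(\mS_1(K)).$$
The method also shows that $\mS_n(A)\simeq\mS_n(B)$ implies $A\simeq B$ for all rings $A$ and $B$.
\end{abstract}

\section{Introduction}

Throughout, $k$ is a commutative ring, algebras are associative unital $k$-algebras, and their homomorphisms are $k$-linear. The choice $k=\Z$ covers all rings. The letter $A$ stands for an algebra, $Z$ for its centre and $A^*$ for its unit group; $K$ is a field, and $\N=\{0,1,\ldots\}$. Ideals are two-sided. We write $\omega_u(a):=uau^{-1}$ and $\Out:=\Aut/\Inn$. The matrices over $A$ indexed by $\N$ with finitely many nonzero entries form the ring $M_\infty(A)$. We put $\GL_\infty(A):=(1+M_\infty(A))^*$ and denote its elementary subgroup by $E_\infty(A)$. Iterated semi-direct products are bracketed from the right.

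\medskip

{\it Definition} (cf.\ \cite{alg}). The {\em algebra of one-sided inverses} $\mS_n(A)$ is obtained by adjoining to $A$ elements $x_1,y_1,\ldots,x_n,y_n$ that commute with $A$, subject to
$$y_ix_i=1,\qquad [x_i,x_j]=[x_i,y_j]=[y_i,y_j]=0\quad (i\ne j).$$

Thus $\mS_n(A)=\bigoplus_{\alpha,\beta\in\N^n}Ax^\alpha y^\beta=\mS_1(\mS_{n-1}(A))$, where $\mS_0(A):=A$. Let $\gp_i$ be the ideal generated by the idempotent $e_i:=1-x_iy_i$, and let $\ga_n:=\gp_1+\cdots+\gp_n$. Then
$$\mS_n(A)/\ga_n=L_n(A):=A[x_1^{\pm1},\ldots,x_n^{\pm1}].$$
Let $G_n(A):=\Aut_{k\text{-alg}}(\mS_n(A))$. In the notation $G_n(K)$ it is understood that $k=K$, and likewise in $G_n(R)$ for a commutative ring $R$. The group $G_n(R)$ contains the symmetric group $S_n$ and the torus $\mT^n\simeq R^{*n}$ of scalings $x_i\mapsto\lambda_ix_i$, $y_i\mapsto\lambda_i^{-1}y_i$.

The group $G_1(K)$ was found by Gerritzen \cite{Ger}; see also \cite{AAJZ,aut}. The following results are due to Bavula.

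\begin{theorem}\label{old}
\begin{enumerate}
\item {\rm \cite{aut,K1aut}} $G_n(K)=S_n\ltimes\mT^n\ltimes\Inn(\mS_n(K))$, and $\Inn(\mS_n(K))\simeq(1+\ga_n)^*$.
\item {\rm \cite{K1aut}} $G_2(K)\simeq S_2\ltimes\mT^2\ltimes\Z\ltimes(H\boxtimes_{\GL_\infty(K)}H)$, where $H=K^*\ltimes E_\infty(\mS_1(K))$ and $\boxtimes$ denotes a product of two normal subgroups with the indicated intersection.
\end{enumerate}
\end{theorem}

Statement 2, with the resulting generators, is the main theorem of \cite{K1aut}. Bavula went on to give generators for $G_n(K)$ for every $n$, by writing $(1+\ga_n)^*$ as a set-theoretic product of subsets \cite{autII}. He also computed $\K_1(\mS_n(K))$ and relative $\K_1$-groups \cite{K1Sn}. These arguments rely on the unique faithful simple module, on the list of height one primes and on the Fredholm index, none of which is available over a general ring.

This paper removes every hypothesis on the coefficients, and it replaces the products above by a semi-direct product. We have not found the latter in the literature even for $n=2$ over a field. Besides the inner automorphisms and the group $\Aut(A)$ acting on coefficients, three kinds of automorphisms occur.

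\medskip

{\it Local permutations.} A decomposition $1=\sum_{\pi\in S_n}c_\pi$ into orthogonal idempotents of $Z$ gives the automorphism $x_i\mapsto\sum c_\pi x_{\pi(i)}$, $y_i\mapsto\sum c_\pi y_{\pi(i)}$ fixing $A$. These automorphisms form a group $S_n(Z)$.

{\it Substitutions.} Let $D(Z)$ be the set of all $f=\sum f_jx^j\in Z[x^{\pm1}]$ such that $f_1$ is a unit and the other $f_j$ are nilpotent. It is a group under substitution. The map $x_i\mapsto f(x_i)$ has an explicit lift $d_{i,f}\in G_n(A)$ that fixes $A$ and all $x_j,y_j$ with $j\neq i$ (Lemma \ref{lift}).

{\it Exchanges.} Let $c\in Z$ be an idempotent such that $cA=\mS_1(C)$, with canonical generators $x_0,y_0$. Then $c\mS_n(A)=\mS_{n+1}(C)$. An {\em exchange} acts on this factor by transposing the pair $(x_0,y_0)$ with one pair $(cx_i,cy_i)$, and it is the identity on $(1-c)\mS_n(A)$.

\medskip

For $1\le m\le n$, let $\Lambda_m:=L_{m-1}(\mS_{n-m}(A))$. Its Laurent variables are $x_1,\ldots,x_{m-1}$, and its one-sided pairs are $(x_i,y_i)$, $m<i\le n$. The main results hold for every algebra $A$ and every $n\geq 1$.

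\begin{itemize}
\item (Theorem \ref{main}) {\em The group $G_n(A)$ is generated by the inner automorphisms, $\Aut(A)$, $S_n(Z)$, the substitutions and the exchanges. The stabilizer $G_n^0(A)$ of $\ga_n$ satisfies
$$G_n^0(A)/\Inn(\mS_n(A))\simeq\Out(A)\ltimes S_n(Z)\ltimes D(Z)^n.$$
It is the whole of $G_n(A)$ iff no nonzero direct factor of $A$ has the form $\mS_1(C)$.}
\item (Theorem \ref{units}) {\em $(1+\ga_n)^*\simeq\GL_\infty(\Lambda_n)\ltimes\GL_\infty(\Lambda_{n-1})\ltimes\cdots\ltimes\GL_\infty(\Lambda_1)$, with explicit embeddings of the factors.}
\item (Corollary \ref{cancel}) {\em If $\mS_n(A)\simeq\mS_n(B)$ then $A\simeq B$.}
\end{itemize}

The remaining factor $\mS_n(A)^*/(1+\ga_n)^*$ is identified in Proposition \ref{image}. The condition on direct factors holds for all simple rings and all directly finite rings, in particular for commutative rings, one-sided Noetherian rings and domains. The analogue of the last result for polynomial rings is false \cite{Hoc}.

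For a commutative ring $R\neq0$ with nilradical $\gn$, we determine exactly how much of Theorem \ref{old} survives.

\begin{itemize}
\item (Theorem \ref{comm}) {\em The group $(1+\ga_n)^*$ has a complement in $G_n(R)$ iff $\gn^2=0$. If $\gn=0$ then}
$$G_n(R)\simeq S_n(R)\ltimes\mT^n\ltimes\GL_\infty(\Lambda_n)\ltimes\cdots\ltimes\GL_\infty(\Lambda_1).$$
\item (Theorem \ref{tame}) {\em For $n\ge2$, the group $G_n(R)$ is generated by $S_n$, $\mT^n$, and elementary and diagonal monomial matrices iff $\K_1(L_{n-1}(R))$ is generated by $R^*$ and the variables.}
\end{itemize}

{\bf The structure of the proofs}. We classify all the ways of writing a given algebra as $\mS_1(A)$, and call them frames. Two frames with the same ideal $(1-xy)$ differ by a substitution and an inner automorphism (Theorem \ref{same}). As in \cite{aut}, the conjugating element is an intertwining operator; here it is given by a finite formula. For two arbitrary frames, a calculation with idempotent ideals splits the algebra into two direct factors. In one the ideals coincide, and in the other the frames commute after conjugation (Theorem \ref{two}). This step is modelled on Hashimoto's refinement theorem for products of connected posets \cite{Has}. It also uses specialization of central variables, a familiar device in cancellation problems \cite{BZ}. Theorem \ref{main} follows by induction on $n$.

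Theorem \ref{units} comes from the observation that the boundary of $\N^m$ is a copy of $\Z^{m-1}$ whose translations belong to $\mS_m(\Z)$. For $m=2$ these translations give the powers of the unit $\theta$ of \cite{K1aut}.

\section{The frames of the algebra $\mS_1(A)$}\label{FR}

In this section, we compare two presentations of one algebra in the form $\mS_1(A)$ and deduce the cancellation theorem. The zero algebra is allowed as a direct factor.

{\bf The algebra $\mS_1(A)$}. Let $T=\mS_1(A)$, with generators $x,y$, and put $e:=1-xy$ and $\gp:=TeT$. Then $ye=ex=0$, and the elements $E_{ij}:=x^iey^j$ are matrix units \cite{Jac}. For $j\geq 0$ put $v_j:=x^j$ and $v_{-j}:=y^j$. We have
$$\gp=\bigoplus_{i,j\in\N}AE_{ij}\simeq M_\infty(A),\quad T=\bigoplus_{j\in\Z}Av_j\oplus\gp,\quad T/\gp=A[x^{\pm1}],\quad Te=A[x]e,$$
and
\begin{equation}\label{kill}
y^Nb=bx^N=0\quad\text{for } b\in\gp \text{ and } N\gg0.
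\end{equation}
Let $\ve:T\ra A$ be the retraction $x,y\mapsto1$. Its kernel is $\gp+T(x-1)T$.

The {\em entries} $t_{ij}\in A$ of $t\in T$ are defined by $ey^itx^je=t_{ij}e$. They form the matrix of $t$ acting on the free right $A$-module $Te$. If $t=\sum a_jv_j+\sum a_{ij}E_{ij}$ then $t_{ij}=a_{i-j}+a_{ij}$. So this matrix has finite rows and columns, and its entries generate the same additive group as the coefficients of $t$. In particular,
\begin{equation}\label{faith}
tx^je=0\ \text{ for all } j\in\N\quad\Longrightarrow\quad t=0.
\end{equation}
If $t$ commutes with $x$ and $y$, then $t_{ij}=\delta_{ij}t_{00}$, and so $t\in A$. By induction, $A$ is the centralizer of all the $x_i,y_i$ in $\mS_n(A)$. Hence the centre of $\mS_n(A)$ is $Z$.

\begin{lemma}\label{lift}
The maps $x\mapsto f$, where $f\in D(Z)$, form a group of $Z$-automorphisms of $Z[x^{\pm1}]$. For $f\in D(Z)$ put $\widetilde f:=\sum f_jv_j$. Then
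$$d_f:\ x\mapsto\widetilde f,\quad y\mapsto(y\widetilde f)^{-1}y$$
is an automorphism of $T$ that fixes $A$, preserves $\gp$ and induces $x\mapsto f$ on $T/\gp$.
\end{lemma}

{\it Proof}. The ideal $J:=(f_j)_{j\ne1}$ of $Z$ is nilpotent. Modulo $J$ we have $f\equiv f_1x$ and $y\widetilde f\equiv f_1$. So $f$ and $y\widetilde f$ are units, and the formulas define endomorphisms of $Z[x^{\pm1}]$ and $\mS_1(Z)$ that are bijective modulo $J$. Such an endomorphism $\varphi$ of a free $Z$-module is bijective: if the linear map $\psi$ lifts the inverse, then $\varphi\psi$ and $\psi\varphi$ are unipotent. Now tensor with $A$ over $Z$. Since $d_f$ induces an automorphism of $T/\gp$, it maps $\gp$ onto $\gp$. Finally, the maps $x\mapsto f$ are exactly the $Z$-automorphisms that reduce to scalings modulo the nilradical, so they form a group. $\Box$

\medskip

The substitution $d_{i,f}$ is $d_f$ for the pair $(x_i,y_i)$, with the other pairs regarded as coefficients.

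\medskip

{\it Definition}. A {\em frame} of an algebra $T$ is the image $(x',y')$ of the canonical pair under an isomorphism $\mS_1(A')\ra T$. We identify $A'$ with the centralizer of $\{x',y'\}$. The {\em ideal of the frame} is $\gp':=Te'T$, where $e':=1-x'y'$.

\medskip

For the rest of the section, $(x,y)$ and $(x',y')$ are two frames of $T$. The algebras $A$, $A'$ and $T$ have the same centre $Z$. Note that a frame of $A$ is also a frame of $T$.

\begin{theorem}\label{same}
Suppose that $\gp'=\gp$.
\begin{enumerate}
\item If $x'\equiv x \bmod\gp$, then $(x',y')=\omega_u(x,y)$ for some $u\in T^*$.
\item In general, $(x',y')=\omega_ud_f(x,y)$ for some $u\in T^*$ and $f\in D(Z)$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Put
$$M:=\{u\in T\mid ux=x'u,\ uy=y'u\},\qquad M':=\{w\in T\mid wx'=xw,\ wy'=yw\}.$$
Then $M$ is an $(A',A)$-bimodule and $M'$ is an $(A,A')$-bimodule. Moreover, $M'M\subseteq A$ and $MM'\subseteq A'$.

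We claim that $e'Te\subseteq Me$. Let $m\in e'Te$. By (\ref{kill}) for the second frame, $(x'-x)x'^N=0$ for some $N$. Hence $x'^{N+j}=x^jx'^N$ for all $j\ge0$. Write $x'^Nm=ge$ with $g\in A[x]$, and set
$$u:=\sum_{j=0}^{N-1}x'^jmy^j+gy^N.$$
Then $ux^ie=x'^im$ for all $i\in\N$. Indeed, for $i<N$ only the term $j=i$ contributes, and for $i\ge N$ we get $gx^{i-N}e=x^{i-N}x'^Nm=x'^im$. Since $y'm=0$, both $ux-x'u$ and $uy-y'u$ annihilate every $x^ie$. By (\ref{faith}), $u\in M$, and $ue=m$ as claimed. By symmetry, $eTe'\subseteq M'e'$.

Since $e\in Te'T$, and $e'u=ue$ for $u\in M$, we obtain
$$e\in(eTe')(e'Te)\subseteq M'e'Me=M'Me.$$
The map $a\mapsto ae$ is injective on $A$, so $1\in M'M$.

Let a bar denote reduction modulo the ideal $\gp+T(x-1)T=\gp'+T(x'-1)T$. Both $A$ and $A'$ map isomorphically onto $\overline T$. Therefore $\overline M$ and $\overline{M'}$ are ideals of $\overline T$. Their product contains $1$, so each of them does. Choose $u\in M$ and $w\in M'$ with $\overline u=\overline w=1$. The elements $wu\in A$ and $uw\in A'$ reduce to $1$, hence are equal to $1$. So $u$ is the required unit.

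2. The centre of $T/\gp$ is $Z[x^{\pm1}]=Z[x'^{\pm1}]$. Thus the class of $x'$ is a Laurent polynomial $f=\sum f_jx^j$, and $x\mapsto f$ is a $Z$-automorphism of $Z[x^{\pm1}]$. Modulo each prime ideal of $Z$, the polynomial $f$ is a monomial of degree $\pm1$. So the $f_j$ with $j\ne\pm1$ are nilpotent, and so is $f_1f_{-1}$.

Let $J:=(f_j)_{j\ge0}\subseteq Z$. Both frames descend to $T/JT$, and we compute in this algebra. There $x'-h\in\gp$, where $h:=\sum_{j>0}f_{-j}y^j$. By (\ref{kill}) for the second frame, there is an $N$ with $x'^{N+i}e'=h^ix'^Ne'$ for all $i$. By (\ref{kill}) for the first frame, the right side vanishes for large $i$. Multiplying by $y'^{N+i}$ on the left gives $e'=0$, so $T/JT=0$.

Hence the central element $f_1$ is invertible modulo a nilpotent ideal of $T$, and so $f_1\in Z^*$. Then $f_{-1}$ is nilpotent and $f\in D(Z)$. It remains to apply statement 1 to the frames $d_f(x,y)$ and $(x',y')$. $\Box$

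\medskip

{\bf Two operations on ideals}. An ideal $\gq T$, where $\gq$ is an ideal of $A$, is said to be {\em extended from} $A$. Note that $T/\gq T=\mS_1(A/\gq)$. To each ideal $I$ of $T$ we attach two extended ideals,
$$I^+:=\{a\in A\mid ae\in I\}\,T,\qquad I^-:=\ve(I)T.$$

\begin{lemma}\label{ideals}
\begin{enumerate}
\item Both operations preserve inclusions, sums and products, and they fix the extended ideals. Also, $\gp^+=T$ and $\gp^-=0$.
\item $\gp I^+=I^+\gp\subseteq I\subseteq I^+$.
\item If $I^2=I$ then $I^-\subseteq I\subseteq I^-+\gp$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1 and 2. The assertions about $I^-$ hold because $\ve$ is a retraction with $\ve(e)=0$. The ideal $\gq(I):=\{a\in A\mid ae\in I\}$ is the set of all entries of all elements of $I$. This gives $I\subseteq I^+$ and $\gq(I+J)=\gq(I)+\gq(J)$. Matrix multiplication gives $\gq(IJ)\subseteq\gq(I)\gq(J)$, and the opposite inclusion follows from $(ae)(be)=abe$. Clearly $\gq(\gp)=A$, and $I^+=I$ if $I$ is extended. Finally, $\gp I^+=I^+\gp=\sum\gq(I)E_{ij}\subseteq I$.

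3. Let $\overline I$ be the image of $I$ in $L:=A[x^{\pm1}]$. Consider the homomorphism
$$\delta:L\ra(L/\overline I)[z^{\pm1}],\qquad\sum a_jx^j\mapsto\sum(a_jx^j+\overline I)z^j.$$
It maps $\overline I$ into the ideal $(z-1)$. Since $\overline I$ is idempotent, $\delta(\overline I)\subseteq\bigcap_{r\geq 1}(z-1)^r=0$. So each coefficient $a$ of an element of $\overline I$ lies in $\overline I$. This means that $a+b\in I$ for some $b\in\gp$, and then $a=y^N(a+b)x^N\in I$ for large $N$. Thus $I\subseteq(I\cap A)T+\gp$. Applying $\ve$ gives $\ve(I)=I\cap A$, and both inclusions follow. $\Box$

\begin{theorem}\label{two}
For any two frames of $T$ there is an idempotent $c\in Z$ such that $c\gp'=c\gp$, while the frame $(1-c)(x',y')$ is conjugate in $(1-c)T$ to a frame of $(1-c)A$.
\end{theorem}

{\it Proof}. Write $I_+$ and $I_-$ for the two operations attached to the second frame. By Lemma \ref{ideals}.(1), all four operations preserve idempotent ideals. The ideals $\gp$ and $\gp'$ are idempotent. Put
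$$U:=(\gp_+)^-,\qquad W:=(\gp'^-)_+.$$
We use Lemma \ref{ideals} to show that $T=U\oplus W$.

Applying $(\cdot)_+$ to $\gp'\subseteq\gp'^-+\gp$ gives $T=W+\gp_+$. Applying $(\cdot)^-$ to this gives $T=W^-+U\subseteq W+U$.

Applying $(\cdot)^-$ to $\gp'\gp_+\subseteq\gp$ gives $\gp'^-U=0$. Applying $(\cdot)_+$ to this gives $WU_+=0$, hence $WU=0$. In the same way, $\gp_+\gp'\subseteq\gp$ gives $UW=0$. So $U$ and $W$ are generated by complementary central idempotents.

We have $\gp'U\subseteq\gp'\gp_+\subseteq\gp$. We also have $\gp'W\subseteq\gp'^-\subseteq\gp'$, and so $\gp'W=\gp'^-W$. Thus $\gp'\subseteq\gp$ in the direct factor $U$, and $\gp'$ is extended from $A$ in the direct factor $W$. Interchanging the frames gives a second decomposition of $T$. By passing to the four factors of the common refinement, we may assume that both of the following hold:
\begin{itemize}
\item either $\gp'\subseteq\gp$, or $\gp'$ is extended from $A$;
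\item either $\gp\subseteq\gp'$, or $\gp$ is extended from $A'$.
\end{itemize}
If both inclusions hold, take $c=1$. If $\gp'\subseteq\gp$ and $\gp$ is extended from $A'$, then $T=\gp'_+\subseteq\gp_+=\gp$, which forces $T=0$. The other mixed case is symmetric.

In the last case, $\gp'=\gq T$ and $\gp=\gq'T$ for ideals $\gq\subseteq A$ and $\gq'\subseteq A'$. We show that $c=0$ works. The element $x$ is central in $T/\gp=\mS_1(A'/\gq')$, so $x\equiv a'\bmod\gp$ for some $a'\in A'$. Hence $\ker\ve=\gp+T(a'-1)T$ is extended from $A'$. It follows that $(x_0,y_0):=(\ve(x'),\ve(y'))$ is a frame of $A\simeq T/\ker\ve$. As a frame of $T$, it has the ideal $\ve(\gp')T=\gp'$.

Likewise, $x'$ is central in $T/\gp'=\mS_1(A/\gq)$, so $x'-a\in\gp'$ for some $a\in A$. Applying $\ve$ gives $x_0-a\in\gq$. Therefore $x'\equiv x_0\bmod\gp'$. By Theorem \ref{same}.(1), the frames $(x',y')$ and $(x_0,y_0)$ are conjugate. $\Box$

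\begin{corollary}\label{cancel}
Let $A$ and $B$ be arbitrary algebras. If $\mS_n(A)\simeq\mS_n(B)$ then $A\simeq B$.
\end{corollary}

{\it Proof}. By induction we may take $n=1$, so that $B=A'$ is the centralizer of a second frame of $T$. By Theorem \ref{two}, there are two cases to consider. If $\gp=\gp'$, then an automorphism carries one frame to the other (Theorem \ref{same}), and hence carries $A$ to $A'$. If $(x',y')$ is conjugate to a frame of $A$, then $A=\mS_1(C)$ and $T=\mS_2(C)$. The centralizers of both frames are then isomorphic to $\mS_1(C)$. $\Box$

\section{The groups $G_n(A)$ and $G_n^0(A)$}

In this section, the results on frames are applied one variable at a time. Recall that $G_n^0(A):=\{\sigma\in G_n(A)\mid\sigma(\ga_n)=\ga_n\}$.

\begin{lemma}\label{normal}
Every frame of $\mS_n(A)$, $n\ge0$, is conjugate to a frame
\begin{equation}\label{nf}
\Bigl(x_0+\sum_{i=1}^nc_id_{i,f}(x_i),\ \ y_0+\sum_{i=1}^nc_id_{i,f}(y_i)\Bigr).
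\end{equation}
Here $c_0,\ldots,c_n\in Z$ are orthogonal idempotents with sum $1$, the pair $(x_0,y_0)$ is a frame of $c_0A$, and $f\in D(Z)$ satisfies $c_0f=c_0x$.
\end{lemma}

{\it Proof}. For $n=0$ take $c_0=1$. For $n>0$, compare the given frame with $(x_n,y_n)$, and let $c_n$ be the idempotent of Theorem \ref{two}. In the factor $c_n\mS_n(A)$ use Theorem \ref{same}.(2). In the complementary factor the frame is conjugate to a frame of $\mS_{n-1}((1-c_n)A)$, and induction applies. Add the two conjugating units, and add the two Laurent polynomials. $\Box$

\begin{theorem}\label{main}
Let $A$ be an arbitrary algebra and $n\geq 1$.
\begin{enumerate}
\item The group $G_n^0(A)$ is generated by $\Inn(\mS_n(A))$, $\Aut(A)$, $S_n(Z)$ and the substitutions. Each element of $G_n(A)$ is a product of elements of $G_n^0(A)$ and at most $n$ exchanges.
\item $G_n(A)=G_n^0(A)$ iff no nonzero direct factor of $A$ has the form $\mS_1(C)$.
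\item $G_n^0(A)/\Inn(\mS_n(A))\simeq\Out(A)\ltimes S_n(Z)\ltimes D(Z)^n$, where $\Out(A)$ acts through its action on $Z$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. The four listed types of automorphisms preserve $\ga_n$. We use induction on $n$, starting from $G_0(A)=G_0^0(A)=\Aut(A)$. Let $\sigma\in G_n(A)$. For a suitable unit $u$, the frame $\omega_u^{-1}\sigma(x_n,y_n)$ has the form (\ref{nf}).

Let $s\in S_n(Z)$ act as the transposition $(i\,n)$ on the factor defined by $c_i$, for $1\le i<n$, and trivially on the other factors. Let $\tau$ be the exchange of $(x_0,y_0)$ with $(c_0x_n,c_0y_n)$. Then
$$h:=\omega_u\,\tau\,s\,d_{n,f}$$
agrees with $\sigma$ on $x_n$ and $y_n$. So $h^{-1}\sigma$ fixes this pair and is the extension of an automorphism $\sigma_1$ of its centralizer $\mS_{n-1}(A)$. An automorphism of $\mS_{n-1}(A)$ of any of the five types extends to one of the same type that fixes $x_n$ and $y_n$. Induction now gives the assertion about $G_n(A)$.

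Suppose that $\sigma\in G_n^0(A)$. Then
$$c_0-x_0y_0=c_0\,\omega_u^{-1}\sigma(e_n)\in A\cap\ga_n=0.$$
Since $(x_0,y_0)$ is a frame of $c_0A$, this forces $c_0=0$. So $\tau$ is the identity and $h\in G_n^0(A)$. Hence $\sigma_1$ preserves $\ga_n\cap\mS_{n-1}(A)=\ga_{n-1}$, and induction applies again.

2. If there is no such factor, then all exchanges are trivial. Conversely, an exchange with $c\ne0$ sends some $ce_i\in\ga_n$ to a nonzero element of $A$, and $A\cap\ga_n=0$.

3. Let $D(Z)^n$ act on $L_n(Z)$ by $x_i\mapsto f^{(i)}(x_i)$. In $\Aut_Z(L_n(Z))$, the group $S_n(Z)$ normalizes $D(Z)^n$ and meets it trivially. Put $\Delta:=S_n(Z)\ltimes D(Z)^n$, and consider the map
$$\Phi:\Aut(A)\ltimes\Delta\ra G_n^0(A)/\Inn(\mS_n(A)),\qquad\alpha\,s\,(f^{(1)},\ldots,f^{(n)})\mapsto\alpha\,s\prod_{i=1}^nd_{i,f^{(i)}}.$$

We check that $\Phi$ is a homomorphism. Let $h$ be the product of $f$ and $g$ in the automorphism group $D(Z)$. The frames $d_fd_g(x,y)$ and $d_h(x,y)$ of $\mS_1(Z)$ have the same ideal and are congruent modulo it. By Theorem \ref{same}.(1), $d_fd_g=\omega_ud_h$ with $u\in\mS_1(Z)^*$. Since $u$ commutes with the coefficients, the same relation holds for the pair $(x_i,y_i)$ in $\mS_n(A)$. Substitutions in different pairs commute. Finally, the formula for $d_f$ shows that conjugation by $\Aut(A)$ and $S_n(Z)$ acts on the products $\prod d_{i,f^{(i)}}$ exactly as it acts on $D(Z)^n$. So $\Phi$ is a homomorphism, and it is onto by statement 1.

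Let $\alpha w\in\ker\Phi$, where $\alpha\in\Aut(A)$ and $w\in\Delta$. Inner automorphisms act trivially on the centre $L_n(Z)$ of $\mS_n(A)/\ga_n$. Hence $\alpha$ fixes $Z$ pointwise and $w=1$. Then $\alpha=\omega_u$ for a unit $u$ that commutes with all the $x_i,y_i$, that is, $u\in A^*$. Thus $\ker\Phi=\Inn(A)$. $\Box$

\section{The groups $(1+\ga_n)^*$ and $\mS_n(A)^*$}

In this section, we describe the group $\Inn(\mS_n(A))=\mS_n(A)^*/Z^*$. Since $Z\cap(1+\ga_n)=\{1\}$, we regard $(1+\ga_n)^*$ as a subgroup of it.

{\bf Translations of the boundary of $\N^m$}. Fix $m$ with $1\le m\le n$, and put
$$\xi:=x_1\cdots x_m,\qquad\eta:=y_1\cdots y_m,\qquad p:=1-\xi\eta.$$
For $1\le i<m$ put
$$t_i:=x_i\Bigl(1-\prod_jx_jy_j\Bigr)+e_i\prod_jy_j,\qquad t_i':=y_i\Bigl(1-\prod_jx_jy_j\Bigr)+e_i\prod_jx_j,$$
where $j$ runs through $\{1,\ldots,m\}\setminus\{i\}$.

\begin{lemma}\label{trans}
The elements $t_1,\ldots,t_{m-1}$ are commuting units of the ring $p\,\mS_m(\Z)p$, and $t_i^{-1}=t_i'$.
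\end{lemma}

{\it Proof}. The ring $\mS_m(\Z)$ acts on $\Z[x_1,\ldots,x_m]$: the element $x_i$ raises the $i$-th exponent, while $y_i$ lowers it, or gives $0$ if it is zero. This action is faithful, by (\ref{faith}) applied in each variable.

Let $B:=\{\alpha\in\N^m\mid\min_j\alpha_j=0\}$ and ${\bf1}:=(1,\ldots,1)$. The element $p$ is the coordinate projection onto the span of the $x^\alpha$ with $\alpha\in B$. Each coset of $\Z{\bf1}$ in $\Z^m$ meets $B$ exactly once, so $\Z^m$ acts on $B$ by translations. Let $\epsilon_i$ be the $i$-th basis vector. Then
$$t_i*x^\alpha=\begin{cases}x^{\alpha+\epsilon_i}&\text{if }\alpha_j=0\text{ for some }j\ne i,\\ x^{\alpha+\epsilon_i-{\bf1}}&\text{if }\alpha_i\text{ is the only zero coordinate},\\ 0&\text{if }\alpha\notin B.\end{cases}$$
So $t_i$ is the translation of $B$ by $\epsilon_i$, extended by zero. The matrix of $t_i'$ is the transpose of the matrix of $t_i$, so $t_i'$ is the inverse translation. $\Box$

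\medskip

For $\gamma\in\Z^{m-1}$ let $t^\gamma:=\prod t_i^{\gamma_i}$, computed in $p\,\mS_m(\Z)p$; in particular $t^0=p$. Define an additive map
$$\Theta_m:M_\infty(\Lambda_m)\ra\mS_n(A),\qquad b\,x^\gamma E_{rs}\mapsto b\,\xi^r\,t^\gamma\,\eta^s,$$
where $b$ lies in the algebra $\mS_{n-m}(A)$ on the last $n-m$ pairs. Since $p\eta^s\xi^rp=\delta_{rs}p$, Lemma \ref{trans} shows that $\Theta_m$ is multiplicative. Therefore
$$\theta_m:\GL_\infty(\Lambda_m)\ra(1+\ga_n)^*,\qquad g\mapsto1+\Theta_m(g-1),$$
is a group homomorphism.

\begin{theorem}\label{units}
For every algebra $A$, the maps $\theta_m$ are injective and
$$(1+\ga_n)^*=\theta_n(\GL_\infty(\Lambda_n))\ltimes\theta_{n-1}(\GL_\infty(\Lambda_{n-1}))\ltimes\cdots\ltimes\theta_1(\GL_\infty(\Lambda_1)).$$
\end{theorem}

{\it Proof}. Let $\gb_m:=\gp_1+\cdots+\gp_m$, so that $\gb_0=0$ and $\gb_n=\ga_n$. With respect to the pair $(x_m,y_m)$ we have
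$$\mS_n(A)/\gb_{m-1}=\mS_1(\Lambda_m),\qquad\gb_m/\gb_{m-1}=M_\infty(\Lambda_m).$$
The image of $\Theta_m$ lies in $\gb_m$ because $p\in\gb_m$. Modulo $\gb_{m-1}$, the element $w:=x_1\cdots x_{m-1}$ is a central unit, and
$$p\equiv e_m,\qquad t^\gamma\equiv x^\gamma e_m,\qquad\xi\equiv wx_m,\qquad\eta\equiv w^{-1}y_m.$$
So $\Theta_m$ followed by reduction modulo $\gb_{m-1}$ is the automorphism $aE_{rs}\mapsto w^{r-s}aE_{rs}$ of $M_\infty(\Lambda_m)$. Consequently, $\theta_m$ followed by the reduction $(1+\gb_m)^*\ra\GL_\infty(\Lambda_m)$ is an automorphism. The kernel of this reduction is $(1+\gb_{m-1})^*$. Thus $\theta_m$ is injective and
$$(1+\gb_m)^*=\theta_m(\GL_\infty(\Lambda_m))\ltimes(1+\gb_{m-1})^*.\qquad\Box$$

{\it Example}. Write $\mu(a):=aE_{00}+1-E_{00}$. For $n=2$, the unit $\theta_2(\mu(x_1))=x_1x_2y_1y_2+x_1e_2+e_1y_2$ is the element $\theta^{-1}$ of \cite{K1aut}.

\begin{proposition}\label{image}
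The group $U_n(A):=\mS_n(A)^*/(1+\ga_n)^*\subseteq L_n(A)^*$ consists of the units whose class lies in the image of $\K_1(\mS_n(A))\ra\K_1(L_n(A))$.
\end{proposition}

{\it Proof}. The condition is clearly necessary. Let $v\in L_n(A)^*$ satisfy it. Elementary matrices lift, so ${\rm diag}(v,1,\ldots,1)$ is the image of some $g\in\GL_{r+1}(\mS_n(A))$. All entries of $g-1$, except possibly the top left one, lie in $\ga_n$. Take $\xi$ and $\eta$ with $m=n$. By (\ref{kill}), for large $N$ the idempotent $\pi:=1-\xi^N\eta^N$ is a two-sided identity for these entries. Consider the row and the column
$$a:=(\xi^{rN},\ \pi,\ \xi^N\pi,\ldots,\xi^{(r-1)N}\pi),\qquad b:=(\eta^{rN},\ \pi,\ \pi\eta^N,\ldots,\pi\eta^{(r-1)N})^{\rm t}.$$
Then $ba={\rm diag}(1,\pi,\ldots,\pi)$ is a two-sided identity for $g-1$. Hence $1+a(g-1)b$ is a unit with inverse $1+a(g^{-1}-1)b$. Its image in $L_n(A)$ is $v$. $\Box$

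\medskip

{\bf Generators for the groups $\GL_\infty(\Lambda_m)$}. We use the following standard facts from \cite[Ch.\ XII]{Bass} and \cite[Ch.\ II, III]{Wei}. For a ring $C$, define $\beta_i:\K_0(C)\ra\K_1(L_r(C))$ by $[\pi]\mapsto[1-\pi+\pi x_i]$, where $\pi$ is an idempotent matrix. The Fundamental Theorem states that
\begin{equation}\label{FT}
\K_1(C[x^{\pm1}])=\K_1(C)\oplus\NK_1(C)\oplus\NK_1(C)\oplus\beta_1\K_0(C).
\end{equation}
Here $\beta_1$ is injective. The two middle summands consist of the classes of $1+\nu x$ and of $1+\nu x^{-1}$ respectively, where $\nu$ is a nilpotent matrix over $C$. The ring $C$ is called {\em regular} if it is left Noetherian and its finitely generated left modules have finite projective dimension. In this case
\begin{equation}\label{reg}
\K_1(L_r(C))=\K_1(C)\oplus\beta_1\K_0(C)\oplus\cdots\oplus\beta_r\K_0(C).
\end{equation}
We also use Vaserstein's identity $[1+ab]=[1+ba]$ in $\K_1$, valid whenever $1+ab$ is invertible.

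The next lemma is a form of the known link between the Toeplitz ring and the Fundamental Theorem, see \cite{Cor,ABC}. A proof is included for completeness.

\begin{lemma}\label{K1}
Let $C$ be a ring.
\begin{enumerate}
\item The group $\K_1(\mS_1(C))$ maps isomorphically onto the sum of the first three summands in (\ref{FT}).
\item The map $\K_1(\mS_r(C))\ra\K_1(L_r(C))$ is injective. If its image contains $\kappa+\sum\beta_i(\rho_i)$, where $\kappa\in\K_1(C)$ and $\rho_i\in\K_0(C)$, then all $\rho_i$ are zero.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. For $T=\mS_1(C)$ there is the exact sequence
$$\K_1(T,\gp)\ra\K_1(T)\ra\K_1(C[x^{\pm1}])\stackrel{\partial}{\ra}\K_0(\gp)=\K_0(C).$$
The first three summands lift to $\K_1(T)$. The matrix $1-\pi+\pi x$ over $T$ has the left inverse $1-\pi+\pi y$, and the product in the other order is $1-\pi e$. So $\partial\beta_1=\pm{\rm id}$, and the image is as stated.

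It remains to show that an invertible matrix $g\equiv1\bmod\gp$ is trivial in $\K_1(T)$. View $g-1$ as a finite matrix over $C$. After stabilizing and conjugating by a finitary permutation matrix, we may assume that $g=1+e(h-1)$, with $h$ an invertible matrix over $C$. Then $h=g\,(1+x(h-1)y)$, and $[1+x(h-1)y]=[1+(h-1)yx]=[h]$. Hence $[g]=0$.

2. For injectivity, apply statement 1 to one pair at a time. For the second assertion, set $x_j=y_j=1$ for all $j\ne i$ and apply statement 1 again. $\Box$

\begin{corollary}\label{gens}
If $A$ is regular, then $(1+\ga_n)^*$ is generated by the units $\theta_m(g)$, $1\le m\le n$, where $g$ is one of the following:
\begin{enumerate}
\item an elementary matrix over $\Lambda_m$;
\item an element of $\GL_\infty(A)$;
\item a matrix $1-\pi+\pi x_i$, where $i<m$ and $\pi\in M_\infty(A)$ is idempotent.
\end{enumerate}
For $n=2$ the same holds for every $A$, once we add the matrices $1+\nu x_2$, $1+\nu y_2$ for $m=1$ and $1+\nu x_1^{\pm1}$ for $m=2$, where $\nu\in M_\infty(A)$ is nilpotent.
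\end{corollary}

{\it Proof}. By Theorem \ref{units}, it suffices to show that these matrices generate $\K_1(\Lambda_m)$. Apply Lemma \ref{K1}.(2) with $C=L_{m-1}(A)$. It embeds $\K_1(\Lambda_m)$ in $\K_1(A[x_i^{\pm1}]_{i\ne m})$, which is given by (\ref{reg}). It also shows that the components with $i>m$ vanish on the image. For $n=2$, use (\ref{FT}) and Lemma \ref{K1}.(1). $\Box$

\section{The group $G_n(R)$ for a commutative ring $R$}

In this section, $k=A=R$ is a nonzero commutative ring and $\gn$ is its nilradical. We find when the semi-direct decomposition, and when the generators, have the same form as over a field.

\begin{theorem}\label{comm}
\begin{enumerate}
\item The normal series $G_n(R)\supseteq\Inn(\mS_n(R))\supseteq(1+\ga_n)^*$ has the factors $S_n(R)\ltimes D(R)^n$ and $U_n(R)/R^*$, and $U_n(R)=R^*+\gn L_n(R)$.
\item If $\gn=0$ then $G_n(R)\simeq S_n(R)\ltimes\mT^n\ltimes\GL_\infty(\Lambda_n)\ltimes\cdots\ltimes\GL_\infty(\Lambda_1)$.
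\item The subgroup $(1+\ga_n)^*$ has a complement in $G_n(R)$ iff $\gn^2=0$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. By Theorem \ref{main}, only $U_n(R)$ has to be computed. An element of $R^*+\gn L_n(R)$ lifts to the sum of an invertible scalar and a nilpotent element, and this sum is a unit. Conversely, let $v\in U_n(R)$. Over the residue field of any prime ideal of $R$, the unit $v$ becomes a monomial $\lambda x^\gamma$, and $\gamma=0$ by Lemma \ref{K1}.(2). So the constant term of $v$ is a unit and the other coefficients are nilpotent.

2. Here $U_n(R)=R^*$ and the substitutions are scalings. So $S_n(R)\ltimes\mT^n$ is a complement to $(1+\ga_n)^*$, and Theorem \ref{units} applies.

3. Suppose that $H$ is a complement, and let $a,b\in\gn$. The group $H\cap\Inn(\mS_n(R))$ maps isomorphically onto the abelian group $U_n(R)/R^*$. So there are units $u\equiv1+ax_1$ and $w\equiv1+by_1$ modulo $\ga_n$ such that $\omega_u$ and $\omega_w$ commute. The element $uwu^{-1}w^{-1}$ is central and lies in $1+\ga_n$, hence $uw=wu$.

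Setting $x_j=y_j=1$ for $j>1$, we may assume that $n=1$. Then $uw-wu$ is the sum of $ab(xy-yx)=-abe$ and of commutators $tz-zt$ with $t\in\mS_1(R)$ and $z\in\gp$. The trace on $\gp=M_\infty(R)$ vanishes on these commutators. Therefore $ab=0$.

Conversely, let $\gn^2=0$. For $\gamma\in\Z^n$ let $v_\gamma$ be the product of the elements $v_{\gamma_i}$, each taken in the $i$-th pair. Let $V$ be the group generated by
$$d_{i,\,x+\nu x^j}\quad(j\ne1)\qquad\text{and}\qquad\omega_{1+\nu v_\gamma}\quad(\gamma\ne0),\qquad\nu\in\gn.$$
Each generator has the form ${\rm id}+\nu\delta$, where $\delta$ is a derivation defined over $\Z$ and independent of $\nu$. So the generators commute and are additive in $\nu$. The torus rescales their parameters, and permutations relabel them. Hence $S_n(R)\ltimes\mT^n$ normalizes $V$.

The group $V$ consists of the products
$$\prod_{i=1}^nd_{i,f^{(i)}}\cdot\omega_{1+\sum_{\gamma\neq 0}\nu_\gamma v_\gamma},$$
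where $\nu_\gamma\in\gn$ and each $f^{(i)}\in D(R)$ has coefficient $1$ at $x$. Every element of $D(R)$ is uniquely the product of a scaling and such a polynomial. Every class in $U_n(R)/R^*$ has a unique representative with constant term $1$. By statement 1, $S_n(R)\ltimes\mT^n\ltimes V$ is a complement. $\Box$

\medskip

When $\gn^2\neq0$, we make no claim on whether the larger subgroup $\Inn(\mS_n(R))$ has a complement.

\medskip

{\bf Generators for the group $G_n(R)$}. Let $H_n(R)$ be the subgroup of $G_n(R)$ generated by $S_n$, $\mT^n$ and the conjugations by the units
\begin{equation}\label{list}
\theta_m(1+aE_{rs}),\qquad\theta_m(\mu(\lambda)),\qquad\theta_m(\mu(x_i)),
\end{equation}
where $1\le m\le n$, $a\in\Lambda_m$, $r\ne s$, $\lambda\in R^*$ and $i<m$.

\begin{theorem}\label{tame}
Let $n\ge2$. Then $G_n(R)=H_n(R)$ iff the group $\K_1(L_{n-1}(R))$ is generated by $R^*$ and $x_1,\ldots,x_{n-1}$. In this case
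$$G_n(R)\simeq S_n\ltimes\mT^n\ltimes\Gamma_n\ltimes\cdots\ltimes\Gamma_1,\qquad\Gamma_m:=(R^*\times\Z^{m-1})\ltimes E_\infty(\Lambda_m).$$
\end{theorem}

{\it Proof}. Assume the condition on $\K_1$. Taking determinants, we see that every unit of $L_{n-1}(R)$ is a monomial. The units $1+\nu x_1$ and $1-c+cx_1$ then show that $R$ is reduced and has no idempotents other than $0$ and $1$. So Theorem \ref{comm}.(2) applies, with $S_n(R)=S_n$.

Let $g\in\GL_\infty(\Lambda_m)$. Its image in $\K_1(R[x_i^{\pm1}]_{i\ne m})$ is the class of a monomial $\lambda x^\gamma$. The class of the free module of rank one has infinite order in $\K_0(L_{m-1}(R))$. So Lemma \ref{K1}.(2) gives $\gamma_i=0$ for $i>m$, and then $g\in\mu(\lambda x^\gamma)E_\infty(\Lambda_m)$. The monomial is unique, being the determinant of the image of $g$. Hence $\GL_\infty(\Lambda_m)\simeq\Gamma_m$ and $G_n(R)=H_n(R)$.

Conversely, let $G_n(R)=H_n(R)$. The group $S_n\ltimes\mT^n$ meets $(1+\ga_n)^*$ trivially. So $(1+\ga_n)^*$ is generated by the images of the units (\ref{list}) under $S_n\ltimes\mT^n$. By the proof of Theorem \ref{units}, reduction modulo $\gb_{n-1}$ gives an epimorphism
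$$\chi:(1+\ga_n)^*\ra\GL_\infty(L_{n-1}(R))\ra\K_1(L_{n-1}(R)).$$
It suffices to show that $\chi$ sends each generator to the class of a monomial. The groups $E_\infty(\Lambda_m)$ are perfect, so $\chi$ is trivial on the generators of the first kind.

The other units in (\ref{list}) are $1-p+\lambda p$ and $1-p+t_i$. Reduce them modulo $\sum_{j\ne l}\gp_j$, for any index $l$. If $l>m$, both become $1$. If $l\le m$, then $p$ becomes $e_l$, and $t_i$ becomes $e_l$ times a Laurent monomial. In each case the result is $\mu(v)$ for a monomial $v$. This property is preserved by $S_n\ltimes\mT^n$, and the case $l=n$ completes the proof. $\Box$

\medskip

By (\ref{FT}), for $n=2$ the condition means that $\K_0(R)=\Z$, $\K_1(R)=R^*$ and $\NK_1(R)=0$. By (\ref{reg}), it holds for all $n$ when $R$ is a field, a Euclidean domain or a regular local ring. It fails for all $n\geq2$ when $R$ is a Dedekind domain with nontrivial class group, and Corollary \ref{gens} then supplies the missing generators.

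For a field $K$, the abelian factors of $\Gamma_1,\ldots,\Gamma_n$ make up $K^{*n}\times\Z^{n(n-1)/2}$. This agrees with the value of $\K_1(\mS_n(K),\ga_n)$ found in \cite{K1Sn}.

\end{document}
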